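\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\dc}{\Delta_{\Cl}}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the fourth-moment Berry--Esseen inequality\\ over convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhilova recently proved that a sum of independent centered vectors $X_i\in\R^d$
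with total covariance $I_d$ is within $16.88\,(\sum_i\E\|X_i\|^4)^{1/2}$ of the
standard Gaussian law on every convex set. We give a short and elementary proof,
which lowers the constant to $11$. For Rademacher sums on Parseval frames, the
constant drops from $10.9$ to $4$.

The proof replaces $d$ of the signs in a Rademacher sum, indexed by a random
basis, with uniform variables. The resulting vector is close to Gaussian in
relative entropy because different points cannot both be the unique solution of
a random linear program. A martingale coupling transfers this estimate to the
original sum.

\medskip
\noindent\textbf{MSC:} Primary 60F05; secondary 60E15.\\
\textbf{Keywords:} Berry--Esseen inequality, convex sets, fourth moments,
determinantal measure, relative entropy.
\end{abstract}

\section{Introduction and main results}
How fast the error in the multivariate central limit theorem over convex sets
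can grow with the dimension is an old question. The third-moment bounds of
Bentkus~\cite{bentkus03,bentkus05} contain a factor $d^{1/4}$, which comes from
the Gaussian perimeter of convex sets. In November 2026, Ling~\cite{ling} removed
this factor, and Zhilova~\cite{zhilova} obtained a sharp dimension-free bound in
terms of fourth moments. The present paper gives a simpler proof of the main
theorem of~\cite{zhilova}, with smaller constants.

We follow the notation of~\cite{zhilova}. Write $\Cl$ for the family of convex
Borel sets in $\R^d$, let $Z\sim\mathcal N(0,I_d)$, and put
\[
 \dc(X,Y)=\sup\nolimits_{A\in\Cl}|\P(X\in A)-\P(Y\in A)|.
\]
Vectors $v_1,\ldots,v_n\in\R^d$ form a \emph{Parseval frame} if
$\sum_{i=1}^nv_iv_i^T=I_d$.

\subsection{The fourth-moment inequalities}
\begin{theorem}[Convex-set bounds under four moments]\label{t}\leavevmode

\noindent\textup{(i)} Let $X_1,\ldots,X_n$ be independent and centered in $\R^d$.
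If $\sum_{i=1}^n\Var(X_i)=I_d$ and $\delta^2=\sum_{i=1}^n\E\|X_i\|^4$ is finite, then
\[
 \dc\!\left({\textstyle\sum_{i=1}^nX_i},Z\right)\le11\,\delta .
\]

\noindent\textup{(ii)} Let $X_1,\ldots,X_n$ be i.i.d.\ and centered, with
$\Var(X_1)=I_d$ and $M_4=\E\|X_1\|^4<\infty$. Then
\[
 \dc\!\left(n^{-1/2}{\textstyle\sum_{i=1}^nX_i},Z\right)\le\sqrt{M_4/n}\,
 \begin{cases}0.9496,&d=1,\\ 11,&d\ge2.\end{cases}
\]

\noindent\textup{(iii)} Let $v_1,\ldots,v_n$ be a Parseval frame with
$\rho^2=\sum_{i=1}^n\|v_i\|^4$, and let $\varepsilon_1,\ldots,\varepsilon_n$ be
independent Rademacher signs. Then
\[
 \dc\!\left({\textstyle\sum_{i=1}^n\varepsilon_iv_i},Z\right)\le4\rho .
\]
\end{theorem}

Every bound in \cite[Theorem~1.1]{zhilova} follows. The constants there are
$16.88$ in (i), a number between $12.36$ and $14.81$ in (ii) for $d\ge2$, and
$10.9$ in (iii). The constant $0.9496$ for $d=1$ is unchanged. As
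in~\cite{zhilova}, it is read off from the scalar Berry--Esseen theorem, and it
plays no part in the other assertions.

\subsection{Related work and comparison of the proofs}
Before~\cite{zhilova}, Fang and Koike~\cite{fang-koike} obtained a bound of order
$d^{1/4}\delta$ up to a logarithm, and Cai et al.~\cite{cyz} removed the logarithm.
Ling's bound $980\sum_i\E\|X_i\|^3$ is proved by Stein's method, multiscale
smoothing and induction. It does not contain Theorem~\ref{t}: for i.i.d.\
isotropic summands of norm $\sqrt d$, it has order $d^{3/2}/\sqrt n$ rather than
$d/\sqrt n$.

For Rademacher sums, the proof in~\cite{zhilova} applies the Wasserstein central
limit theorem of Fang et al.~\cite{fsww} to two blocks of summands. It also needs
a density bound, obtained from Fourier inversion, the Brascamp--Lieb inequality
and a delicate scalar integral estimate. A Lindeberg replacement and an explicit
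form of Nazarov's perimeter bound~\cite{nazarov} complete that case. General sums
then require random swaps and a Slepian interpolation. Of these ingredients we
keep only the random swaps. Proposition~\ref{prop:swap} is Zhilova's argument
\cite[Proposition~3.1]{zhilova}, and we reproduce its proof.

Several of our tools have earlier sources. Chen and Fang~\cite{chen-fang} used
bounded monotone vector fields to control the mass near the boundary of a convex
set, and Lemma~\ref{lem:gauss} is an anisotropic form of their Gaussian estimate.
Chernozhukov et al.~\cite{cckk} use convexity along the edges of the cube for a
related boundary estimate. The random basis in Section~\ref{sec:coupling} has the
determinantal law studied by Lyons~\cite{lyons}. For $d=1$, and apart from a small
dilation, our smoothed sum is the zero-bias transform of Goldstein and
Reinert~\cite{gr}. Formula \eqref{eq:event} is the calculation behind the density
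of regression quantiles in Koenker and Bassett~\cite{kb}. Selecting a basis by a
linear program is a known way to tile a zonotope (see Gautier et al.~\cite{gbv}),
and random perturbation of a linear objective is the idea of perturb-and-MAP
sampling~\cite{py}. The final iteration is in the spirit of fixed-point proofs of
the central limit theorem~\cite{hw}. We have not found the entropy bound of
Lemma~\ref{lem:entropy}, or its use through Lemma~\ref{lem:transfer}, in the
literature.

\subsection{Outline of the argument}
\paragraph*{Rademacher sums.}
Section~\ref{sec:transfer} shows that $W$ is close to Gaussian over convex sets if
there is a vector $Y$, close to Gaussian in total variation, such that
$\E[Y\mid W]=W$ and $\E[W\mid Y]$ is close to $Y$. Section~\ref{sec:coupling}
constructs $Y$ from a random $d$-dimensional face of the cube.
Section~\ref{sec:entropy} proves one inequality that controls both the law of $Y$
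and $\E[W\mid Y]$. Section~\ref{sec:frame} deduces part (iii).

\paragraph*{General sums.}
Section~\ref{sec:independent} compares a general sum with another sum whose
parameter $\delta$ is smaller by a fixed factor. Section~\ref{sec:main-proof}
iterates this comparison. Appendix~\ref{sec:gauss} contains the Gaussian
integration by parts used in Section~\ref{sec:transfer}.

\section*{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_{\mathrm F}$ for the
Frobenius norm, and $\varphi$ for the density of $Z$. Total variation is
$\tv(X,Y)=\sup_A|\P(X\in A)-\P(Y\in A)|$, with $A$ ranging over Borel sets. If $Y$
has density $p$, its relative entropy with respect to $Z$ is
$\KL(Y)=\E\log(p(Y)/\varphi(Y))$. Pinsker's inequality states that
$\tv(Y,Z)\le\sqrt{\KL(Y)/2}$. Sums over $i$ run from $1$ to $n$ unless indicated
otherwise.

\section{Rademacher sums over convex sets}\label{sec:rademacher}

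\subsection{From total variation to convex sets}\label{sec:transfer}
Fix a positive definite matrix $B$. Every nonempty convex polytope, of any
dimension, can be written as $\{\ell\le0\}$ with
\begin{equation}\label{eq:ell}
 \ell(x)=\max_{1\le j\le N}\bigl(\inner{a_j}{x}-h_j\bigr),
 \qquad h_j\in\R,\quad a_j^TBa_j=1 .
\end{equation}

\begin{lemma}[Gaussian anti-concentration]\label{lem:gauss}
If $\ell$ has the form \eqref{eq:ell}, then $\ell(Z)$ has a density bounded by
$\sqrt{\tr B}$.
\end{lemma}
The proof is in Appendix~\ref{sec:gauss}.

\begin{lemma}[Comparison under a martingale coupling]\label{lem:transfer}
Let $W$ take finitely many values in $\R^d$, and let $Y$ be integrable with
$\E[Y\mid W]=W$. Then
\[
 \dc(W,Z)\le\tv(Y,Z)+\bigl(2D\sqrt{\tr B}\bigr)^{1/2},
 \qquad D=\E\bigl\|B^{-1/2}\,\E[Y-W\mid Y]\bigr\| .
\]
\end{lemma}
\begin{proof}
It suffices to consider polytopes. Indeed, given a nonempty convex set $A$, choose
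a dense sequence in $A$ that begins with the values of $W$ lying in $A$. The convex
hulls of its initial segments eventually have the same $W$-mass as $A$. Their
Gaussian masses increase to that of $A$, since their union has the same closure as
$A$ and convex sets have null boundaries.

Let $A=\{\ell\le0\}$ with $\ell$ as in \eqref{eq:ell}. Put $F(x)=0$ for $x\in A$.
For $x\notin A$, put $F(x)=a_j$, where $j$ is the first index attaining the maximum
in \eqref{eq:ell}. Then $F(x)$ is a subgradient of the convex function
$\max\{\ell,0\}$ at $x$, so
\[
 \Gamma=\inner{F(Y)-F(W)}{Y-W}\ge0 .
\]
Since $\E[Y-W\mid W]=0$ and $\|B^{1/2}F\|\le1$,
\[
 \E\Gamma=\E\inner{F(Y)}{\E[Y-W\mid Y]}\le D .
\]
Suppose that exactly one of $W,Y$ lies in $A$. Call it $x$ and call the other $x'$.
Then $\ell(x)\le0<\ell(x')$, and
\[
 \Gamma=\inner{F(x')}{x'-x}\ge\ell(x')-\ell(x)\ge|\ell(Y)| .
\]

For $\tau>0$, let $\chi$ equal $1$ on $(-\infty,0]$, equal $0$ on $[\tau,\infty)$,
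and be affine in between. The last display and $\Gamma\ge0$ give
\[
 \chi(\ell(Y)+\tau)-\Gamma/\tau\ \le\ \Ind_A(W)\ \le\ \chi(\ell(Y))+\Gamma/\tau .
\]
Take expectations. Replacing $Y$ by $Z$ in either $\chi$ term costs at most
$\tv(Y,Z)$. By Lemma~\ref{lem:gauss}, both $\E\chi(\ell(Z))$ and
$\E\chi(\ell(Z)+\tau)$ are within $\tau\sqrt{\tr B}/2$ of $\P(Z\in A)$. Hence
\[
 |\P(W\in A)-\P(Z\in A)|\le\tv(Y,Z)+\tau\sqrt{\tr B}/2+D/\tau ,
\]
and we take the infimum over $\tau$.
\end{proof}

\subsection{A coupling through a random face of the cube}\label{sec:coupling}
For the rest of this section, $v_1,\ldots,v_n$ is a Parseval frame,
$\beta_i=\|v_i\|^2$, and $\rho^2=\sum_i\beta_i^2$. In particular $\sum_i\beta_i=d$.
Since Theorem~\ref{t}(iii) is trivial for $\rho>1/4$, we assume $\rho\le1/4$, so
that $\beta_i\le1/4$.

For a set $K$ of $d$ indices, let $V_K$ be the matrix with columns $v_i$, $i\in K$.
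Choose a random set $J$ of $d$ indices with $\P(J=K)=(\det V_K)^2$. By the
Cauchy--Binet formula, these probabilities sum to one, and
$\P(i\notin J)=\det(I_d-v_iv_i^T)=1-\beta_i$. Thus
\[
 \xi_i=\Ind_{\{i\in J\}}\qquad\text{satisfies}\qquad\E\xi_i=\beta_i .
\]

Independently of $J$, take i.i.d.\ pairs $(t_i,\varepsilon_i)$, where $t_i$ is
uniform on $(-1,1)$ and $\P(\varepsilon_i=\pm1\mid t_i)=(1\pm t_i)/2$. The
$\varepsilon_i$ are independent Rademacher signs, with
$\E[\varepsilon_i\mid t_i]=t_i$ and $\E[t_i\mid\varepsilon_i]=\varepsilon_i/3$. Define
\[
 U_i=\xi_it_i+(1-\xi_i)\varepsilon_i,\qquad r_i=(1-2\beta_i/3)^{-1},\qquad
 W=\sum\nolimits_i\varepsilon_iv_i,\qquad Y=\sum\nolimits_ir_iU_iv_i .
\]
The vector $U$ is a uniform point on a random $d$-dimensional face of $[-1,1]^n$,
and it determines $J=\{i:|U_i|<1\}$. The factors $r_i$ are chosen so that
$\E[r_iU_i\mid\varepsilon]=\varepsilon_i$. Also $\E[\varepsilon_i\mid U]=U_i$. Since
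$Y$ is a function of $U$, it follows that
\begin{equation}\label{eq:martingale}
 \E[Y\mid W]=W,\qquad
 \E[Y-W\mid Y]=\sum\nolimits_ib_i\,\E[U_i\mid Y]\,v_i,\qquad b_i=r_i-1 .
\end{equation}
The assumption $\beta_i\le1/4$ gives
\begin{equation}\label{eq:sizes}
 1\le r_i\le6/5,\qquad b_i=2r_i\beta_i/3\le4\beta_i/5\le1/5 .
\end{equation}

Given $J$, the $U_i$ are independent and centered, with variances $1-2\xi_i/3$.
In particular $\E U_i^2=1/r_i$. For $\eta_i=\inner{v_i}{Y}$, the frame identity
therefore gives
\begin{equation}\label{eq:moments}
 \sum\nolimits_i\E\eta_i^2=\E\|Y\|^2=\sum\nolimits_ir_i\beta_i,\qquad
 \E[(1-\xi_i)U_i\eta_i]=(1-\beta_i)r_i\beta_i,\qquad
 \E[\eta_i^2\mid J]\le\tfrac{36}{25}\beta_i .
\end{equation}

\subsection{Density and entropy bounds from a linear program}\label{sec:entropy}
For $u\in[-1,1]^n$, put $J_u=\{i:|u_i|<1\}$. For $x\in\R^d$, let $\mathcal U(x)$ be
the finite set of those $u\in[-1,1]^n$ for which $\sum_ir_iu_iv_i=x$ and
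$(v_i)_{i\in J_u}$ is a basis of $\R^d$.

A face of the cube with free coordinates $K$ is chosen with probability
$2^{d-n}(\det V_K)^2$. Given that face, $Y$ is uniform on a parallelepiped of volume
$2^d|\det V_K|\prod_{i\in K}r_i$. Hence $Y$ has the density
\[
 p(x)=\sum\nolimits_{u\in\mathcal U(x)}p_u,\qquad
 p_u=\frac{2^{-n}|\det V_{J_u}|}{\prod_{i\in J_u}r_i}\le2^{-n}|\det V_{J_u}| .
\]
Given $Y=x$, the vector $U$ equals $u\in\mathcal U(x)$ with probability $p_u/p(x)$.
We use this version of the conditional law.

\begin{lemma}[Pointwise density bound]\label{lem:density}
If $p(x)>0$, then for every $s\in\R^n$,
\begin{equation}\label{eq:density}
 \log\bigl((2\pi)^{d/2}p(x)\bigr)\le\sum\nolimits_i
 \E\bigl[\tfrac12(1+\xi_i)s_i^2-(1-\xi_i)U_is_i+\tfrac12\xi_i\beta_i
 \bigm|Y=x\bigr].
\end{equation}
\end{lemma}
\begin{proof}
Let $g_1,\ldots,g_n$ be independent logistic variables, with distribution function
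$e^t/(2\cosh t)$ and density $1/(2\cosh^2t)$. For $z\in\R^d$, write
$\sigma_i(z)=s_i+\inner{v_i}{z}$. For $u\in\mathcal U(x)$, let $E_u$ be the event
that some $z\in\R^d$ satisfies
\[
 \sigma_i(z)=g_i\quad(i\in J_u),\qquad
 u_i\bigl(\sigma_i(z)-g_i\bigr)>0\quad(i\notin J_u).
\]

These events are disjoint. To see this, suppose that $E_u$ occurs, and let
$u'\ne u$ be another point of $\mathcal U(x)$. Since $\sum_ir_i(u_i-u_i')v_i=0$,
\[
 \sum\nolimits_ir_i(s_i-g_i)(u_i-u_i')
 =\sum\nolimits_{i\notin J_u}r_i\bigl(\sigma_i(z)-g_i\bigr)(u_i-u_i') .
\]
Each term on the right is nonnegative. At least one is positive, because the
vectors $v_i$, $i\in J_u$, are linearly independent and so $u'$ must differ from $u$
outside $J_u$. Thus, on $E_u$, the point $u$ is the unique maximizer of
$w\mapsto\sum_ir_i(s_i-g_i)w_i$ over $\mathcal U(x)$.

The equations for $i\in J_u$ determine $z$ from $(g_i)_{i\in J_u}$. Changing
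variables to $z$ and using $\cosh t\le e^{t^2/2}$, we obtain
\begin{equation}\label{eq:event}
 \P(E_u)=|\det V_{J_u}|\int_{\R^d}
 \prod_{i\in J_u}\frac1{2\cosh^2\sigma_i(z)}
 \prod_{i\notin J_u}\frac{e^{u_i\sigma_i(z)}}{2\cosh\sigma_i(z)}\,dz
 \ge p_u\int_{\R^d}e^{H_u(z)}\,dz,
\end{equation}
where
\[
 H_u(z)=\sum\nolimits_{i\notin J_u}u_i\sigma_i(z)
 -\tfrac12\sum\nolimits_i\sigma_i(z)^2-\tfrac12\sum\nolimits_{i\in J_u}\sigma_i(z)^2 .
\]
By Jensen's inequality,
\[
 \int_{\R^d}e^{H_u(z)}\,dz=\E\frac{e^{H_u(Z)}}{\varphi(Z)}
 \ge(2\pi)^{d/2}\exp\bigl(\E H_u(Z)+d/2\bigr).
\]
Since $\E\sigma_i(Z)=s_i$, $\E\sigma_i(Z)^2=s_i^2+\beta_i$ and $\sum_i\beta_i=d$,
the last exponent equals
\[
 \Theta(u)=\sum\nolimits_{i\notin J_u}u_is_i-\tfrac12\sum\nolimits_is_i^2
 -\tfrac12\sum\nolimits_{i\in J_u}(s_i^2+\beta_i).
\]
Summing over the disjoint events gives
\[
 1\ge\sum\nolimits_{u\in\mathcal U(x)}\P(E_u)
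 \ge(2\pi)^{d/2}p(x)\,\E\bigl[e^{\Theta(U)}\bigm|Y=x\bigr].
\]
A second application of Jensen's inequality proves \eqref{eq:density}.
\end{proof}

The choice $s_i=\inner{v_i}{x}$ in \eqref{eq:density} already bounds $\KL(Y)$. A
slightly better choice also controls the conditional means in
\eqref{eq:martingale}.

\begin{lemma}[Entropy and conditional means]\label{lem:entropy}
With $m_i=\E[(1-\xi_i)U_i-(1+\xi_i)\eta_i\mid Y]$,
\[
 \KL(Y)+\tfrac14\sum\nolimits_i\E m_i^2\le\tfrac52\rho^2 .
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:density} at $x=Y$. The $i$th term on its right side is a quadratic
polynomial in $s_i$. Its derivative at $s_i=\eta_i$ is $-m_i$, and its second
derivative is at most $2$. Moving $s_i$ from $\eta_i$ to $\eta_i+m_i/2$ therefore
lowers it by at least $m_i^2/4$. Make this choice and add
$\|Y\|^2/2=\sum_i\eta_i^2/2$ to both sides:
\[
 \log\frac{p(Y)}{\varphi(Y)}+\tfrac14\sum\nolimits_im_i^2\le
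 \sum\nolimits_i\E\bigl[\eta_i^2-(1-\xi_i)U_i\eta_i
 +\tfrac12\xi_i(\eta_i^2+\beta_i)\bigm|Y\bigr].
\]
By \eqref{eq:moments} and \eqref{eq:sizes}, the expectation of the right side is
at most
\[
 \sum\nolimits_i\Bigl(r_i\beta_i-(1-\beta_i)r_i\beta_i
 +\tfrac12\bigl(\tfrac{36}{25}+1\bigr)\beta_i^2\Bigr)
 \le\bigl(\tfrac65+\tfrac{61}{50}\bigr)\rho^2\le\tfrac52\rho^2 .\qedhere
\]
\end{proof}

\subsection{Combining the bounds}\label{sec:frame}
\begin{proposition}[The bound for Parseval frames]\label{prop:frame}
Every Parseval frame satisfies $\dc(W,Z)\le4\rho$.
\end{proposition}
\begin{proof}
As above, we may assume $\rho\le1/4$. Lemma~\ref{lem:entropy}, Pinsker's inequality
and $\KL(Y)\ge0$ give
\[
 \tv(Y,Z)\le\tfrac{\sqrt5}2\rho,\qquad\sum\nolimits_i\E m_i^2\le10\rho^2 .
\]
We apply Lemma~\ref{lem:transfer} with $B=\sum_ib_iv_iv_i^T$. This matrix is
positive definite, since $b_i>0$ whenever $v_i\ne0$. By \eqref{eq:sizes},
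$\tr B\le\rho^2$.

For any $y\in\R^n$, Cauchy--Schwarz gives
$\inner{a}{\sum_ib_iy_iv_i}^2\le(a^TBa)\sum_ib_iy_i^2$ for all $a\in\R^d$. That is,
$\|B^{-1/2}\sum_ib_iy_iv_i\|^2\le\sum_ib_iy_i^2$. Hence, by \eqref{eq:martingale},
\[
 D^2\le\sum\nolimits_ib_i\,\E\bigl[(\E[U_i\mid Y])^2\bigr].
\]
Now $\E[U_i\mid Y]=m_i+\E[f_i\mid Y]$, where $f_i=\xi_iU_i+(1+\xi_i)\eta_i$. From
\eqref{eq:moments} and $\E(1+\xi_i)^2=1+3\beta_i\le7/4$,
\[
 (\E f_i^2)^{1/2}\le\Bigl(\tfrac1{\sqrt3}+\tfrac65\cdot\tfrac{\sqrt7}2\Bigr)\sqrt{\beta_i}
 \le\sqrt{5\beta_i}.
\]
The triangle inequality and the two bounds on $b_i$ in \eqref{eq:sizes} yield
\[
 D\le\Bigl(\sum\nolimits_ib_i\E m_i^2\Bigr)^{1/2}
 +\Bigl(\sum\nolimits_ib_i\E f_i^2\Bigr)^{1/2}\le(\sqrt2+2)\rho .
\]
Lemma~\ref{lem:transfer} now gives
$\dc(W,Z)\le\bigl(\tfrac{\sqrt5}2+\sqrt{4+2\sqrt2}\,\bigr)\rho<4\rho$.
\end{proof}

\section{Reduction of independent summands to signs}\label{sec:independent}
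Let $X_1,\ldots,X_n$ be as in Theorem~\ref{t}(i), and let
$\tilde X_1,\ldots,\tilde X_n$ be an independent copy of this array. Put
$S=\sum_iX_i$ and $T=\frac12\sum_i(X_i+\tilde X_i)$, and take $Z$ independent of both
arrays. The following argument is from~\cite{zhilova}, with
Proposition~\ref{prop:frame} as its input.

\begin{proposition}[Random swaps]\label{prop:swap}
We have $\dc(S,\,T+Z/\sqrt2)\le7.02\,\delta$.
\end{proposition}
\begin{proof}
Define
\[
 w_i=(X_i-\tilde X_i)/\sqrt2,\qquad M=\sum\nolimits_iw_iw_i^T,\qquad
 Q=\sum\nolimits_i\|w_i\|^4,\qquad \kappa=\|M-I_d\|_{\mathrm F}.
\]
With $\Sigma_i=\Var(X_i)$, expansion of the fourth power gives
\[
 \E\|w_i\|^4=\tfrac12\E\|X_i\|^4+\tfrac12(\tr\Sigma_i)^2+\|\Sigma_i\|_{\mathrm F}^2,
 \qquad \|\Sigma_i\|_{\mathrm F}^2\le(\tr\Sigma_i)^2\le\E\|X_i\|^4 .
\]
The matrices $w_iw_i^T$ are independent with means $\Sigma_i$, so
\begin{equation}\label{eq:swap-moments}
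 \E Q\le2\delta^2,\qquad
 \E\kappa^2=\sum\nolimits_i\bigl(\E\|w_i\|^4-\|\Sigma_i\|_{\mathrm F}^2\bigr)\le\delta^2 .
\end{equation}

Let the signs $\varepsilon_i$ be independent of both arrays. The vector
$T+\sum_i\varepsilon_iw_i/\sqrt2$ has the law of $S$, because each sign selects one
of $X_i,\tilde X_i$. Condition on both arrays, and let $\Delta$ be the conditional
convex-set distance between $\sum_i\varepsilon_iw_i$ and $Z$. By affine invariance,
$\Delta$ is also the conditional distance between
$T+\sum_i\varepsilon_iw_i/\sqrt2$ and $T+Z/\sqrt2$.

Suppose that $\kappa<1$. Then $M\succeq(1-\kappa)I_d$, and the vectors
$M^{-1/2}w_i$ form a Parseval frame. Proposition~\ref{prop:frame} bounds the
distance between $\sum_i\varepsilon_iw_i$ and $M^{1/2}Z$ by $4\sqrt Q/(1-\kappa)$.
If $\lambda_1,\ldots,\lambda_d$ are the eigenvalues of $M-I_d$, then
\[
 \KL(M^{1/2}Z)=\frac12\sum_{k=1}^d\bigl(\lambda_k-\log(1+\lambda_k)\bigr)
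 \le\frac{\kappa^2}{4(1-\kappa)^2}.
\]
With Pinsker's inequality, this gives $(1-\kappa)\Delta\le4\sqrt Q+\kappa/\sqrt8$.
Since $\Delta\le1$, we conclude that
\[
 \Delta\le4\sqrt Q+(1+1/\sqrt8)\kappa .
\]
The same bound is trivial when $\kappa\ge1$. Averaging over the arrays and using
\eqref{eq:swap-moments} proves the proposition, as $4\sqrt2+1+1/\sqrt8<7.02$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{t}}{Proof of the main theorem}}
\label{sec:main-proof}
\begin{proof}
Part (iii) is Proposition~\ref{prop:frame}.

For part (i), fix $d$. For $t>0$, let $\omega(t)$ be the supremum of $\dc(S,Z)$ over
all arrays as in (i), of any length, with $\delta\le t$. We first note that
\begin{equation}\label{eq:soft}
 \omega(t)\to0\qquad\text{as }t\downarrow0 .
\end{equation}
Indeed, along any sequence of arrays with $\delta\to0$, Lyapunov's central limit
theorem shows that the sums converge in law to $Z$. Convergence in law to an
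absolutely continuous distribution on $\R^d$ is uniform over convex Borel sets
(Ranga Rao~\cite[Theorem~4.2]{rao}). No rate or uniformity in $d$ is needed here.

Consider an array with $\delta\le t$. In law, $T+Z/\sqrt2$ is the sum of the $2n$
vectors $X_i/2$, $\tilde X_i/2$ and of $N$ vectors with law $\mathcal N(0,I_d/(2N))$,
all independent. These summands are centered and have total covariance $I_d$. Their
fourth moments add up to
\[
 \frac{\delta^2}8+\frac{d(d+2)}{4N},
\]
which is at most $(0.36\,t)^2$ for large $N$. Proposition~\ref{prop:swap} and the
triangle inequality therefore give
\[
 \omega(t)\le7.02\,t+\omega(0.36\,t).
\]
Iterating and using \eqref{eq:soft}, we obtain $\omega(t)\le7.02\,t/0.64<11\,t$.
This proves (i).

For $d\ge2$, part (ii) is part (i) for the vectors $X_i/\sqrt n$, for which
$\delta^2=M_4/n$. For $d=1$, Shevtsova~\cite{shevtsova} showed that the distribution
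functions of $n^{-1/2}\sum_iX_i$ and $Z$ differ by at most
$0.4748\,\E|X_1|^3/\sqrt n$ when the $X_i$ are i.i.d.\ with mean zero and variance
one. Convex subsets of $\R$ are intervals, so $\dc$ is at most twice this quantity.
Finally, $\E|X_1|^3\le\sqrt{M_4}$ by Cauchy--Schwarz.
\end{proof}

\appendix
\section{\texorpdfstring{Proof of Lemma~\ref{lem:gauss}}{Proof of the Gaussian bound}}
\label{sec:gauss}
\begin{proof}
After a rotation, $B=\operatorname{diag}(\lambda_1,\ldots,\lambda_d)$. Let $q$ be a
continuous, compactly supported probability density on $\R$, and let $\psi$ be its
distribution function. On each line parallel to the $k$th axis, $\ell$ is convex
and piecewise affine. The bounded function $\psi(\ell)\,\partial_k\ell$ thus has
derivative $q(\ell)(\partial_k\ell)^2$ between the break points, and its jumps are
nonnegative. Integration by parts along these lines gives
\[
 \E\bigl[q(\ell(Z))\,(\partial_k\ell(Z))^2\bigr]
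 \le\E\bigl[Z_k\,\psi(\ell(Z))\,\partial_k\ell(Z)\bigr].
\]
Multiply by $\lambda_k$ and sum over $k$. Since $\|B^{1/2}\nabla\ell\|=1$ almost
everywhere and $0\le\psi\le1$,
\[
 \E\,q(\ell(Z))\le\E\bigl[\psi(\ell(Z))\inner{B^{1/2}Z}{B^{1/2}\nabla\ell(Z)}\bigr]
 \le\E\|B^{1/2}Z\|\le\sqrt{\tr B}.
\]
As $q$ is arbitrary, the law of $\ell(Z)$ is at most $\sqrt{\tr B}$ times Lebesgue
measure.
\end{proof}

\end{document}
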